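\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\Ad{\operatorname{Ad}}
\def\id{\operatorname{id}}
\def\red{\mathrm{red}}

\begin{document}
\title[Tameness, mixing and unique ergodicity]{Tameness, mixing and unique ergodicity for automorphisms of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55, 37A55, 37B05, 46L54}
\keywords{Tame system, CAR algebra, unique ergodicity, strong asymptotic freeness}

\begin{abstract}
Every invariant measure of a tame homeomorphism has discrete spectrum, and a minimal tame homeomorphism is uniquely ergodic. We study both statements for automorphisms of $C^*$-algebras. We construct an automorphism of the CAR algebra under whose powers every state converges to the trace. It is tame and has Lebesgue spectrum. We also construct a tame automorphism of a simple $C^*$-algebra which has no nontrivial invariant closed left ideal and is not uniquely ergodic. Both classical statements are recovered under assumptions on the GNS von Neumann algebras.
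\end{abstract}

\maketitle

\section{Introduction}

All $C^*$-algebras in this paper are unital. A \emph{$C^*$-dynamical system} is a pair $(A,\alpha)$, where $A$ is a separable $C^*$-algebra and $\alpha$ is an automorphism of $A$. The state space of $A$ carries the weak$^*$ topology. If $\phi$ is an invariant state with GNS representation $\pi_\phi$, then $\alpha$ induces a unitary on $L^2(A,\phi)$, the \emph{Koopman operator}, and an automorphism of $\pi_\phi(A)''$. We say that $\phi$ has \emph{discrete spectrum} if the eigenvectors of the Koopman operator span $L^2(A,\phi)$. The system is \emph{uniquely ergodic} if it has only one invariant state.

Tame systems were introduced in topological dynamics by K\"ohler \cite{Ko} and Glasner \cite{G06}. A homeomorphism of a compact metric space is tame if no orbit of a continuous function contains a sequence equivalent to the unit vector basis of $\ell_1$. Two theorems describe the invariant measures of such a homeomorphism.
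\begin{itemize}
\item[(I)] Every invariant measure of a tame system has discrete spectrum.
\item[(II)] A minimal tame system is uniquely ergodic.
\end{itemize}
Statement (I) is due to Huang \cite{Hu}, and (II) to Huang \cite{Hu}, Kerr and Li \cite{KL} and Glasner \cite{G07}. Statement (II) was extended to actions of arbitrary groups that preserve a measure by Glasner \cite{G18}, and to non-metrizable flows by Hoffmann and Krupi\'nski \cite{HK}.

Kerr and Li \cite{KL} defined tameness for $C^*$-dynamical systems by the same $\ell_1$ condition. By Rosenthal's $\ell_1$ theorem, $(A,\alpha)$ is \emph{tame} if and only if, for each $a\in A$, every sequence in $\{\alpha^n(a):n\in\Z\}$ has a weakly Cauchy subsequence. Minimality also has a noncommutative version, studied by Longo and Peligrad \cite{LP} and recently by Bray and S\'eguin \cite{BS}. Following the latter, we call $(A,\alpha)$ \emph{strongly minimal} if $0$ and $A$ are its only invariant closed left ideals. For commutative algebras both notions are the usual ones.

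Statement (I) is known to fail in the presence of freeness. Under the free shift of $C^*_r(\mathbb F_\infty)$ every state converges to the trace, as shown by Fidaleo \cite{Fi}; see also \cite{AD,DF}. Hence this shift is both tame and mixing, but the algebra is not nuclear. The shift of the generators of the Cuntz algebra $\mathcal O_\infty$ behaves similarly, but its invariant state is pure and the algebra has no trace. On the CAR algebra, Narnhofer and Thirring \cite{NT} found automorphisms for which the trace is the only invariant state, which gives convergence of Ces\`aro averages. This leaves two questions. \emph{Does} (I) \emph{hold for invariant traces on nuclear $C^*$-algebras? Does} (II) \emph{hold for strongly minimal systems?} We have not seen these questions posed in print, and we know of no earlier answer to either.

We answer both in the negative. The first counterexample lives on the CAR algebra $\bigotimes_{\N}M_2$.

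\begin{thm}\label{thm:car}
Let $\A$ be the CAR algebra and $\tau$ its trace. There is an automorphism $\alpha$ of $\A$ such that
\[
\lim_{|n|\to\infty}\psi(\alpha^n(a))=\tau(a)\quad\text{for every state $\psi$ and every $a\in\A$.}
\]
In particular, $(\A,\alpha)$ is tame and strongly minimal. Its Koopman operator has countable Lebesgue spectrum on $L^2(\A,\tau)\ominus\C$.
\end{thm}

\begin{rem}
Convergence of all states to a faithful state is impossible on $C(X)$ unless $X$ is a point, because limits of point masses are point masses.

We prove more than Theorem \ref{thm:car}: the copies $\A$ and $\alpha^n(\A)$ become free in operator norm as $|n|\to\infty$ (Theorem \ref{thm:free}). That $\A$ is asymptotically free in norm from its images under some sequence of embeddings is Robert's theorem that UHF algebras are selfless \cite{Rob}. The new point is that the sequence can consist of all powers of one automorphism.
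\end{rem}

For the second question, let $\Gamma$ be the free product of countably infinitely many groups of order two. The algebra $C^*_r(\Gamma)$ is simple \cite{PS}.

\begin{thm}\label{thm:nue}
There are an automorphism $\alpha$ of $C^*_r(\Gamma)$ and two distinct faithful states $\phi_+,\phi_-$ with the following property. For every state $\psi$, the sequence $\psi\circ\alpha^n$ converges as $|n|\to\infty$, and the set of all limits is the segment joining $\phi_-$ to $\phi_+$. In particular, $(C^*_r(\Gamma),\alpha)$ is tame and strongly minimal, but not uniquely ergodic.
\end{thm}

\begin{rem}
Here tameness cannot be strengthened to weak almost periodicity. If all orbits in $A$ are relatively weakly compact, then the ergodic averages converge in norm to fixed elements. In a strongly minimal system these are scalars, so the system is uniquely ergodic. We do not know whether an example as in Theorem \ref{thm:nue} exists on a nuclear algebra.
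\end{rem}

Our last result is elementary and records what remains of (I) and (II).

\begin{thm}\label{thm:positive}
Let $(A,\alpha)$ be a tame $C^*$-dynamical system.
\begin{itemize}
\item[(1)] If $\tau$ is an invariant tracial state and $\pi_\tau(A)''$ is of type I, then $\tau$ has discrete spectrum.
\item[(2)] Let $\phi_0,\phi_1$ be invariant states with $\ker\pi_{\phi_0}=\ker\pi_{\phi_1}$. If $\alpha$ fixes only the scalars in both $\pi_{\phi_0}(A)''$ and $\pi_{\phi_1}(A)''$, then $\phi_0=\phi_1$.
\end{itemize}
\end{thm}

For commutative $A$ these give (I) and (II). Theorem \ref{thm:car} shows that ``type I'' cannot be replaced by ``hyperfinite'' in (1). Theorem \ref{thm:nue} shows that the assumption on fixed points in (2) cannot be replaced by strong minimality.

{\bf Structure of the paper:} Section \ref{sec:pre} collects the facts we use about tameness, free products and strong convergence. Theorems \ref{thm:car}, \ref{thm:nue} and \ref{thm:positive} are proved in Sections \ref{sec:car}, \ref{sec:nue} and \ref{sec:positive}. The Appendix constructs the matrices needed in Section \ref{sec:car}.

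\section{Preliminaries}\label{sec:pre}

\subsection{Tameness and minimality}
A bounded subset of a Banach space is \emph{weakly precompact} if every sequence in it has a weakly Cauchy subsequence. We use the following theorem; see \cite{Ros,BFT}.

\begin{thm}\label{thm:hull}
The convex hull of a weakly precompact set is weakly precompact.
\end{thm}

\begin{lem}\label{lem:min}
If every invariant state of $(A,\alpha)$ is faithful, then $(A,\alpha)$ is strongly minimal.
\end{lem}

\begin{proof}
Let $L\ne A$ be an invariant closed left ideal. The states $\psi$ with $\psi(x^*x)=0$ for all $x\in L$ form a nonempty \cite[\S2.9]{Di}, compact, convex and invariant set. By the Markov--Kakutani theorem this set contains an invariant state. That state is faithful, so $L=0$.
\end{proof}

\subsection{Free products}
A \emph{tracial $C^*$-algebra} is a $C^*$-algebra with a distinguished faithful tracial state, always written $\tau$. We put $\|x\|_2=\tau(x^*x)^{1/2}$ and call $x$ \emph{centered} if $\tau(x)=0$. Orthogonality refers to $\|\cdot\|_2$.

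We write $A\star B$ for the unital algebraic free product and $A*B$ for the reduced free product \cite{VDN}, which is again tracial. Its norm is denoted by $\|\cdot\|_\red$. Two free $C^*$-subalgebras of a tracial $C^*$-algebra generate a copy of their reduced free product. The generator of $C(\T)$, with Lebesgue measure, is the \emph{canonical Haar unitary} of $M*C(\T)$.

Let $N$ be a matrix algebra, $M$ a tracial $C^*$-algebra, and $t$ a unitary in a tracial $C^*$-algebra containing $N\otimes M$. A product
\[
x_0t^{\epsilon_1}x_1\cdots t^{\epsilon_r}x_r,\qquad r\ge1,\quad \epsilon_i=\pm1,\quad x_i\in N\otimes M,
\]
is a \emph{reduced word in $t$} if $(\id\otimes\tau)(x_i)=0$ whenever $1\le i<r$ and $\epsilon_i=-\epsilon_{i+1}$.

\begin{lem}\label{lem:word}
\begin{itemize}
\item[(1)] Let $s$ be the canonical Haar unitary of $M*C(\T)$. In $N\otimes(M*C(\T))$, every reduced word in $s$ has trace zero.
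\item[(2)] If $N=\C$ and every reduced word in $t$ has trace zero, then $t$ is a Haar unitary free from $M$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Write each $x_i$ as a sum of elementary tensors whose second factor is $1$ or is centered. At a change of sign only centered factors are needed. The word becomes a sum of elementary tensors. In each of them the second factor is an alternating product of centered elements of $M$ and nonzero powers of $s$, so it has trace zero.

(2) Every alternating product of centered elements of $M$ and nonzero powers of $t$, containing at least one such power, is a reduced word.
\end{proof}

\begin{lem}\label{lem:compress}
Let $h\in A$, and let $b\in B$ be centered. In $A*B$ we have
\[
\|h^*bh\|\le2\|b\|\,\|h\|\,\|h\|_2 .
\]
\end{lem}

\begin{proof}
In $L^2(A*B,\tau)$, let $Q$ be the projection onto the closed span of the alternating products of centered elements whose first factor lies in $B$. Then $(1-Q)b(1-Q)=0$, and $QxQ=\tau(x)Q$ for $x\in A$. Hence $\|Qh\|^2=\|Qhh^*Q\|=\|h\|_2^2$. The estimate follows from $h^*bh=h^*Qbh+h^*(1-Q)bQh$.
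\end{proof}

\subsection{Strong convergence}
Let $X_j$ and $X$ be finite families, with the same index set, in tracial $C^*$-algebras $A_j$ and $A$. We say that $X_j$ \emph{converges strongly} to $X$ if
\[
\tau(P(X_j))\to\tau(P(X))\quad\text{and}\quad\|P(X_j)\|\to\|P(X)\|
\]
for every noncommutative $*$-polynomial $P$. A matrix algebra listed in a family stands for its matrix units.

Strong convergence is preserved by tensoring with a fixed matrix algebra. Indeed, it gives an injective $*$-homomorphism from $C^*(X)$ into each norm ultraproduct of the $A_j$, and such a map is completely isometric. We use two deeper results. The trace part of the first goes back to Voiculescu \cite{Vo}.

\begin{thm}[Haagerup and Thorbj{\o}rnsen \cite{HT}]\label{thm:HT}
A fixed number of independent normalized GUE matrices of size $m$ almost surely converges strongly, as $m\to\infty$, to a free semicircular family.
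\end{thm}

\begin{thm}[Skoufranis \cite{Sk}; see also Pisier \cite{Pi}]\label{thm:Sk}
If $X_j$ converges strongly to $X$, and $s$ denotes the canonical Haar unitary, then $(X_j,s)$ in $A_j*C(\T)$ converges strongly to $(X,s)$ in $A*C(\T)$.
\end{thm}

The next proposition is deduced from these in the Appendix.

\begin{prop}\label{prop:gate}
Let $d$ be a power of two. There are powers of two $m_j\ge2$ and unitaries $u_j\in M_d\otimes M_{m_j}$ with the following properties.
\begin{itemize}
\item[(1)] $(\id\otimes\tau)(u_j(y\otimes1)u_j^*)=0$ for every centered $y\in M_d$.
\item[(2)] Let $s'$ and $s$ be the canonical Haar unitaries of $M_{m_j}*C(\T)$ and $M_d*C(\T)$. Then $(M_d,u_js')$ in $M_d\otimes(M_{m_j}*C(\T))$ converges strongly to $(M_d,s)$ in $M_d*C(\T)$.
\end{itemize}
\end{prop}

\section{Proof of Theorem \ref{thm:car}}\label{sec:car}
We first state a theorem on asymptotic freeness and derive Theorem \ref{thm:car} from it. The automorphism is constructed in the second subsection.

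\subsection{Statement of Theorem \ref{thm:free} and derivation of Theorem \ref{thm:car}}
Let $\alpha$ be an endomorphism of $A$ and $z\in A\star A$. We write $z(n)\in A$ for the image of $z$ under the homomorphism which is the identity on the first copy of $A$ and $\alpha^n$ on the second.

\begin{thm}\label{thm:free}
There is an automorphism $\alpha$ of the CAR algebra $\A$ such that
\begin{equation}\label{eq:free}
\lim_{|n|\to\infty}\|z(n)\|=\|z\|_\red\quad\text{and}\quad\lim_{|n|\to\infty}\tau(z(n))=\tau(z)
\end{equation}
for every $z\in\A\star\A$. Its Koopman operator has countable Lebesgue spectrum on $L^2(\A,\tau)\ominus\C$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:car}]
Let $\alpha$ be as in Theorem \ref{thm:free}, and let $a\in\A$ be centered. Let $T\in\A^{**}$ be a weak$^*$ cluster point of $\alpha^n(a)$ as $|n|\to\infty$. It suffices to show that $T=0$.

By \eqref{eq:free}, Lemma \ref{lem:compress} and weak$^*$ lower semicontinuity of the norm,
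\begin{equation}\label{eq:T}
\|h^*Th\|\le2\|a\|\,\|h\|\,\|h\|_2\quad\text{for all }h\in\A.
\end{equation}
Extend $\tau$ normally to $\A^{**}$, and let $e$ be its support. The projection $e$ is central, since $\tau$ is a trace. By Kaplansky's density theorem there is a net $0\le h_i\le1$ in $\A$ which converges to $1-e$ in the strong operator topology. Then $\|h_i\|_2\to0$, and $h_iTh_i\to(1-e)T$ weak$^*$. Thus \eqref{eq:T} gives $(1-e)T=0$.

On the other hand, \eqref{eq:free} gives $\tau(x\alpha^n(a))\to0$ for every $x\in\A$, so $\tau(xT)=0$. By normality this holds for $x=T^*$ as well, whence $eT=0$. Therefore $T=0$.

So every state converges to $\tau$, and $\alpha$ is tame. The only invariant state is $\tau$, which is faithful, so Lemma \ref{lem:min} gives strong minimality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}
We construct an endomorphism from a chain of unitaries, each acting on two neighbouring tensor factors. At each stage the part of the chain not yet chosen is modelled by a free Haar unitary. The models $\B_k$ below are concrete HNN extensions, in the spirit of Ueda \cite{Ue}.

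\begin{proof}[Proof of Theorem \ref{thm:free}]
We choose inductively powers of two $d_1=2,d_2,d_3,\ldots$ and unitaries $u_k\in M_{d_k}\otimes M_{d_{k+1}}$. Put $A_0=\C$ and
\[
A_k=M_{d_1}\otimes\cdots\otimes M_{d_k},\qquad D_k=A_k\ominus A_{k-1},\qquad v_k=u_1u_2\cdots u_{k-1}\in A_k,
\]
with $v_1=1$. Let $s_k$ be the canonical Haar unitary of $M_{d_k}*C(\T)$, and put
\[
\B_k=A_{k-1}\otimes(M_{d_k}*C(\T))\supset A_k,\qquad t_k=v_ks_k\in\B_k.
\]
For $z\in A_k\star A_k$, let $z_k(n)\in\B_k$ be the image of $z$ under the homomorphism which is the inclusion on the first copy and $\Ad(t_k^n)$ on the second. Let $Z_k\subset A_k\star A_k$ consist of the sums of at most $k$ products of at most $k$ contractions, each taken from one of the two copies. Then $Z_k\subset Z_{k+1}$, and $Z_k$ is a bounded subset of a finite-dimensional space.

Suppose that $d_1,\ldots,d_k$ and $u_1,\ldots,u_{k-1}$ have been chosen. We take $(d_{k+1},u_k)$ from the sequence in Proposition \ref{prop:gate} for $d=d_k$. We have $t_{k+1}=v_k(u_ks_{k+1})$ and $t_k=v_ks_k$. So, after tensoring with $A_{k-1}$, the family $(A_k,t_{k+1})$ converges strongly to $(A_k,t_k)$ along that sequence. Seminorms and linear functionals that converge pointwise on a finite-dimensional space converge uniformly on bounded sets. Hence we can choose $(d_{k+1},u_k)$ so that
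\begin{equation}\label{eq:close}
\big|\,\|z_{k+1}(n)\|-\|z_k(n)\|\,\big|\le2^{-k},\qquad |\tau(z_{k+1}(n))-\tau(z_k(n))|\le2^{-k}
\end{equation}
for all $z\in Z_k$ and $1\le n\le2k+1$. This completes the choice.

Let $A_\infty$ be the inductive limit of the $A_k$. Since $u_k$ and $s_k$ commute with $A_{k-1}$, there is a trace-preserving endomorphism $\rho$ of $A_\infty$ such that
\begin{equation}\label{eq:rho}
\rho(x)=v_kxv_k^*=t_kxt_k^*\in A_k\quad\text{for }x\in A_{k-1}.
\end{equation}
Let $x\in A_{k-1}$, and let $y\in M_{d_k}$ be centered. Then $\rho(x\otimes y)=v_k(x\otimes u_kyu_k^*)v_k^*$. By Proposition \ref{prop:gate}(1), the middle factor is orthogonal to $A_k$. Since $v_k\in A_k$, we obtain
\begin{equation}\label{eq:front}
\rho(D_k)\subset D_{k+1}\quad\text{for all }k\ge1.
\end{equation}

\begin{cl}\label{cl:free}
If $n\ge2k$, then $A_k$ and $t_k^nA_kt_k^{-n}$ are free in $\B_k$.
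\end{cl}

We assume the claim and finish the proof. Let $z\in Z_\ell$ and $n\ge2\ell$, and put $k=\lfloor n/2\rfloor\ge\ell$. By Claim \ref{cl:free},
\[
\|z_k(n)\|=\|z\|_\red\quad\text{and}\quad\tau(z_k(n))=\tau(z).
\]
For $m\ge\ell+n$, formula \eqref{eq:rho} shows that $z_m(n)=z(n)$, where $z(n)$ is formed using $\rho$. Since $n\le2k+1$, the estimate \eqref{eq:close} applies at each of the levels $k,k+1,\ldots,m-1$. Summing, we get
\begin{equation}\label{eq:rate}
\big|\,\|z(n)\|-\|z\|_\red\big|\le2^{1-k},\qquad|\tau(z(n))-\tau(z)|\le2^{1-k}.
\end{equation}
Every element of $\bigcup_\ell A_\ell\star A_\ell$ is a multiple of an element of some $Z_\ell$. So \eqref{eq:free} holds for all these elements as $n\to+\infty$.

Let $\A$ be the inductive limit of $A_\infty\xrightarrow{\rho}A_\infty\xrightarrow{\rho}\cdots$. It contains $A_\infty$ and has an automorphism $\alpha$ extending $\rho$, with $\bigcup_j\alpha^{-j}(A_\infty)$ dense. By \eqref{eq:rho}, the algebras $\alpha^{-j}(A_{2j})$ increase, and their union contains every $\alpha^{-i}(A_\ell)$. They are full matrix algebras whose sizes are powers of two tending to infinity. Hence $\A$ is the CAR algebra.

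Applying $\alpha^j$ to all letters, we see that \eqref{eq:free} holds as $n\to+\infty$ when the letters of $z$ lie in $\alpha^{-j}(A_{2j})$. Approximating the letters in norm gives it for all $z\in\A\star\A$. If $z'$ is obtained from $z$ by exchanging the two copies, then $\alpha^{-n}(z(n))=z'(-n)$. This gives \eqref{eq:free} as $n\to-\infty$.

Finally, by \eqref{eq:front} the spaces $\alpha^{-k}(D_k)$ increase, and each is orthogonal to its images under $\alpha^n$ for $n\ge1$. Their closed span in $L^2(\A,\tau)$ is therefore an infinite-dimensional wandering subspace. Its translates contain all the spaces $\alpha^{-i}(D_k)$, so they span $L^2(\A,\tau)\ominus\C$. Thus the spectrum is countable Lebesgue.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:free}]
Write $t=t_k$, $v=v_k$ and $s=s_k$. We decompose $A_k\ominus\C$ in two ways.

First, $A_k\ominus\C=D_1\oplus\cdots\oplus D_k$. For $y\in D_j$, formulas \eqref{eq:rho} and \eqref{eq:front} give $t^{k-j}yt^{j-k}\in D_k$. So $A_k\ominus\C$ is spanned by elements
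\begin{equation}\label{eq:y}
t^{-b}y't^{b},\qquad0\le b<k,\quad y'\in D_k.
\end{equation}

Second, put $F_j=A_j\ominus\rho(A_{j-1})$ for $1\le j\le k$. Then
\[
A_k\ominus\C=F_k\oplus\rho(F_{k-1})\oplus\cdots\oplus\rho^{k-1}(F_1),
\]
and $\rho^a=\Ad(t^a)$ on $F_{k-a}$ by \eqref{eq:rho}. Moreover,
\[
\rho(A_{k-1})=\rho(A_{j-1})\oplus\rho(D_j)\oplus\cdots\oplus\rho(D_{k-1}).
\]
By \eqref{eq:front}, all summands but the first are orthogonal to $A_j$. Hence $F_j$ is orthogonal to $\rho(A_{k-1})=vA_{k-1}v^*$, that is, $v^*F_jv\subset D_k$. So $A_k\ominus\C$ is also spanned by elements
\begin{equation}\label{eq:x}
t^{a}x't^{-a},\qquad0\le a<k,\quad x'\in A_k,\quad v^*x'v\in D_k.
\end{equation}

Consider an alternating product, with at least two factors, of centered elements of $A_k$ and of $t^nA_kt^{-n}$. By linearity we may use \eqref{eq:x} for the former and \eqref{eq:y}, conjugated by $t^n$, for the latter. The product then has the form
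\[
\cdots x_i'\;t^{\,n-a_i-b_i}\;y_i'\;t^{-(n-b_i-a_{i+1})}\;x_{i+1}'\cdots,
\]
where $n-a_i-b_i$ and $n-b_i-a_{i+1}$ are positive because $n\ge2k$. The extra powers of $t$ at the two ends create no change of sign at a letter $x_i'$.

Now substitute $t=vs$. Every change of sign has the form $sy_i's^*$ or $s^*(v^*x_i'v)s$. In both cases the middle element lies in $D_k$, the kernel of $\id\otimes\tau$ on $A_{k-1}\otimes M_{d_k}$. So the product is a reduced word in $s$, and its trace is zero by Lemma \ref{lem:word}(1).
\end{proof}

\section{Proof of Theorem \ref{thm:nue}}\label{sec:nue}
We start from a free shift with a fixed symmetry and conjugate it by unitaries which converge in $L^2$ but not in norm. This is the mechanism of Furstenberg's minimal non-uniquely ergodic skew products \cite{Fu} and of the Anosov--Katok method \cite{AK}. The task is to keep the limit tame while making all its invariant states faithful.

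\subsection{The free shift and its almost invariant unitaries}
Let the generators of $\Gamma$, all of order two, be $g_0$ and $g_{k,i}$ for $k\ge1$ and $i\in\Z$. Let $\lambda$ be the left regular representation, and put
\[
B=C^*_r(\Gamma)\subset B(\ell^2\Gamma),\qquad\sigma=\lambda(g_0).
\]
The canonical trace $\tau$ is faithful on $B''$. Let $\gamma$ be the automorphism of $B$ which fixes $\sigma$ and sends $\lambda(g_{k,i})$ to $\lambda(g_{k,i+1})$.

Let $\Gamma_k=\langle g_{k,i}:i\in\Z\rangle$ and $B_k=C^*(\lambda(\Gamma_k))$. Let $Q_k$ be the projection of $\ell^2\Gamma$ onto the span of the reduced words whose first letter lies in $\Gamma_k$. The projections $Q_k$ are mutually orthogonal.

Convergence results like the next one appear in \cite{AD,Fi}. We give a short proof by Powers' method \cite{Po}.

\begin{lem}\label{lem:shift}
For every $x\in B$, we have $\gamma^n(x)\to\tau(x)1+\tau(x\sigma)\sigma$ weakly as $|n|\to\infty$.
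\end{lem}

\begin{proof}
By linearity and density it suffices to treat $x=\lambda(g)$ with $g\notin\{e,g_0\}$. Suppose that the reduced word $g$ has length $l$ and that its $r$-th letter is $g_{k,i}$. Let $P_n$ and $P_n'$ be the projections onto the spans of the words whose $r$-th letter, respectively $(l-r+1)$-th letter, is $g_{k,i+n}$.

If $h$ is a word with $P_n'\delta_h=0$, then at most $l-r$ letters of the shifted word cancel when it multiplies $h$. Hence $(1-P_n)\gamma^n(x)(1-P_n')=0$. For every state $\psi$ on $B(\ell^2\Gamma)$, the Cauchy--Schwarz inequality gives
\[
|\psi(\gamma^n(x))|\le\psi(P_n)^{1/2}+\psi(P_n')^{1/2}.
\]
This tends to $0$, since each of the sequences $(P_n)$ and $(P_n')$ is orthogonal. Every state on $B$ extends to $B(\ell^2\Gamma)$, so the lemma follows.
\end{proof}

For a unital representation $\pi$ of $B(\ell^2\Gamma)$, not necessarily normal, and a vector $\xi$ in its space, put
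\[
\epsilon_K(\xi)=2^{1-K}\|\xi\|+2\Big(\sum_{k>K}\|\pi(Q_k)\xi\|^2\Big)^{1/2}.
\]
Note that $\epsilon_K(\xi)\to0$ as $K\to\infty$.

\begin{lem}\label{lem:product}
For $y\in B_k$ we have $\|y(1-Q_k)\|=\|y\|_2$. Let $u_k\in B_k$, $K<k\le m$, be unitaries with $\|u_k-1\|_2\le2^{-k}$, and let $u$ be their product in any order. Then
\begin{equation}\label{eq:block}
\Big\|u-1-\sum_{K<k\le m}Q_k(u_k-1)Q_k\Big\|\le2^{1-K}.
\end{equation}
Consequently, $\|\pi(u)\xi-\xi\|\le\epsilon_K(\xi)$ for all $\pi$ and $\xi$.
\end{lem}

\begin{proof}
The words $h$ whose first letter is not in $\Gamma_k$, including $h=e$, lie in distinct cosets $\Gamma_kh$. So the vectors $y\delta_h$ are orthogonal and have norm $\|y\|_2$. This proves the first assertion. Applying it to $y$ and $y^*$ gives $\|y-Q_kyQ_k\|\le2\|y\|_2$.

Hence $u_k$ is within $2^{1-k}$ of the contraction
\[
1+Q_k(u_k-1)Q_k=(1-Q_k)+Q_ku_kQ_k.
\]
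The product of these contractions is $1+\sum_kQ_k(u_k-1)Q_k$, which proves \eqref{eq:block}. The last assertion follows because the vectors $\pi(Q_k(u_k-1)Q_k)\xi$ are orthogonal and have norm at most $2\|\pi(Q_k)\xi\|$.
\end{proof}

\begin{lem}\label{lem:w}
For each $k\ge1$ there are a unitary $w_k\in B_k$ and a unit vector $\zeta_k\in\ell^2\Gamma_k$ such that
\[
\|w_k-1\|_2\le2^{-k},\qquad\|\gamma(w_k)-w_k\|\le2^{-k},\qquad w_k\zeta_k=-\zeta_k.
\]
\end{lem}

\begin{proof}
Put $S_L=L^{-1/2}\sum_{i=1}^L\lambda(g_{k,i})$. Then $\|S_L\|\le2$ by Kesten's formula for the regular tree, and $\|\gamma(S_L)-S_L\|\le2L^{-1/2}$. By the free central limit theorem \cite{VDN}, the distribution $\mu_L$ of $S_L$ tends to the semicircle law.

Choose a closed interval $I$ centered at $0$ whose semicircular measure is less than $4^{-k-1}$. Let $f:\mathbb R\to\T$ be continuous, equal to $1$ outside $I$ and to $-1$ near $0$. We take $w_k=f(S_L)$ with $L$ large. Then $\|w_k-1\|_2^2\le4\mu_L(I)\le4^{-k}$. The second inequality follows by approximating $f$ by polynomials on $[-2,2]$. Finally $\mu_L(\{f=-1\})>0$, so $-1$ is an eigenvalue of $w_k$ on $\ell^2\Gamma_k$.
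\end{proof}

\subsection{Proof of Theorem \ref{thm:nue}}
Fix $w_k$ and $\zeta_k$ as in Lemma \ref{lem:w}, and put $v_m=w_m\cdots w_1$.

\begin{lem}\label{lem:W}
For every unital representation $\pi$ of $B(\ell^2\Gamma)$, there is a unitary $W_\pi$ such that $\pi(v_m)\to W_\pi$ and $\pi(v_m^*)\to W_\pi^*$ in the strong operator topology.
\end{lem}

\begin{proof}
Let $\xi$ be a unit vector. For $m>K$, Lemma \ref{lem:product} gives
\[
\|\pi(v_m^*)\xi-\pi(v_K^*)\xi\|=\|\pi(w_{K+1}^*\cdots w_m^*)\xi-\xi\|\le\epsilon_K(\xi),
\]
so $\pi(v_m^*)\xi$ converges. Next, put $\xi_K=\pi(v_K)\xi$. By \eqref{eq:block}, the vector $\pi(v_m)\xi$ is within $2^{1-K}$ of
\[
\xi_K+\sum_{K<k\le m}\pi(Q_k(w_k-1)Q_k)\xi_K.
\]
This orthogonal series converges as $m\to\infty$. Since $K$ is arbitrary, $\pi(v_m)\xi$ is a Cauchy sequence. The two strong limits are isometries and are adjoint to each other, so they are unitary.
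\end{proof}

Let $W\in B''$ be the limit for the identity representation. Put $\Sigma=W^*\sigma W$ and
\[
\phi_\theta(x)=\tau\big(x(1+\theta\Sigma)\big),\qquad x\in B,\quad-1\le\theta\le1.
\]
Since $\Sigma$ is a centered self-adjoint unitary, the $\phi_\theta$ are distinct states. They form the segment joining $\phi_-:=\phi_{-1}$ to $\phi_+:=\phi_1$.

\begin{lem}\label{lem:faithful}
Every $\phi_\theta$ is faithful on $B$.
\end{lem}

\begin{proof}
It suffices to treat $\phi_\pm$. Put $p=(1\pm\sigma)/2$, so that $\phi_\pm(x^*x)=2\|xW^*p\|_2^2$. Suppose that $x\in B$ and $xW^*p=0$. We show that $xW^*(1-p)=0$ as well, which gives $x=0$.

Fix $K\ge2$. We have $W^*=v_{K-1}^*w_K^*R_K$, where $R_K$ is the strong limit of $w_{K+1}^*\cdots w_m^*$. Since $Q_kp\zeta_K=0$ for $k>K$, Lemma \ref{lem:product} gives
\[
\|R_Kp\zeta_K-p\zeta_K\|\le2^{1-K}.
\]
Since $Q_K\sigma\zeta_K=0$, the same lemma gives $\|w_K^*\sigma\zeta_K-\sigma\zeta_K\|\le2^{-K}$. Also $w_K^*\zeta_K=-\zeta_K$. So $w_K^*p\zeta_K$ is within $2^{-K}$ of
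\[
\tfrac12(-\zeta_K\pm\sigma\zeta_K)=-(1-p)\zeta_K.
\]
As $xW^*p\zeta_K=0$, we conclude that
\begin{equation}\label{eq:flip}
\|xv_{K-1}^*(1-p)\zeta_K\|\le2^{2-K}\|x\|.
\end{equation}

Let $\Lambda_K=\langle g_0,\Gamma_1,\ldots,\Gamma_{K-1}\rangle$. The products $gh$ with $g\in\Lambda_K$ and $h\in\Gamma_K$ are all distinct, so $\|y\zeta_K\|=\|y\|_2$ for $y\in C^*(\lambda(\Lambda_K))$. Choose $x_K\in C^*(\lambda(\Lambda_K))$ with $\|x-x_K\|\to0$. Taking $y=x_Kv_{K-1}^*(1-p)$ and using \eqref{eq:flip}, we get
\[
\|xv_{K-1}^*(1-p)\|_2\le2\|x-x_K\|+2^{2-K}\|x\|.
\]
Letting $K\to\infty$ gives $xW^*(1-p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nue}]
Put $V_m=v_m^*\gamma(v_m)$. Then
\[
\|V_m-V_{m-1}\|=\|\gamma(w_m)-w_m\|\le2^{-m},
\]
so $V_m$ converges in norm to a unitary $V\in B$. Define $\alpha=\Ad(V)\circ\gamma$. It is the norm limit of the automorphisms $\Ad(v_m^*)\circ\gamma\circ\Ad(v_m)$. Hence, for $x\in B$ and $n\in\Z$,
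\[
\alpha^n(x)=\lim_{m\to\infty}v_m^*\,\gamma^n(v_mxv_m^*)\,v_m.
\]

Every state $\psi$ on $B$ extends to $B(\ell^2\Gamma)$. So we can write $\psi=\langle\pi(\cdot)\xi,\xi\rangle$, with $\pi$ a unital representation of $B(\ell^2\Gamma)$ and $\xi$ a unit vector. Put $\eta=W_\pi\xi$ and $\theta=\langle\pi(\sigma)\eta,\eta\rangle\in[-1,1]$. By Lemma \ref{lem:W},
\[
\psi(\alpha^n(x))=\lim_{m\to\infty}\big\langle\pi(\gamma^n(v_mxv_m^*))\eta,\eta\big\rangle.
\]
For $m>K$, the term on the right equals $\langle\pi(\gamma^n(v_Kxv_K^*))\eta',\eta'\rangle$, where
\[
\eta'=\pi\big(\gamma^n(w_{K+1}^*)\cdots\gamma^n(w_m^*)\big)\eta.
\]
Since $\gamma$ preserves $\tau$ and each $B_k$, Lemma \ref{lem:product} gives $\|\eta'-\eta\|\le\epsilon_K(\eta)$. This bound depends on neither $m$ nor $n$. Therefore
\[
\sup_{n\in\Z}\Big|\psi(\alpha^n(x))-\big\langle\pi(\gamma^n(v_Kxv_K^*))\eta,\eta\big\rangle\Big|\le2\|x\|\,\epsilon_K(\eta).
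\]
By Lemma \ref{lem:shift}, the inner product tends to $\tau(x)+\theta\,\tau(xv_K^*\sigma v_K)$ as $|n|\to\infty$. This number tends to $\phi_\theta(x)$ as $K\to\infty$. Thus
\[
\lim_{|n|\to\infty}\psi\circ\alpha^n=\phi_\theta.
\]

Every $\theta\in[-1,1]$ occurs. Indeed, take $\pi=\id$ and $\xi=W^*\eta$, where $\eta\in\ell^2\Gamma$ is a unit vector with $\langle\sigma\eta,\eta\rangle=\theta$. It follows that the invariant states are exactly the $\phi_\theta$, so $\alpha$ is not uniquely ergodic. It is strongly minimal by Lemmas \ref{lem:faithful} and \ref{lem:min}. It is tame because $\alpha^n(x)$ is weakly Cauchy as $|n|\to\infty$, for every $x\in B$.
\end{proof}

\section{Proof of Theorem \ref{thm:positive}}\label{sec:positive}
In part (2) we build an independent sequence by splitting all nodes of a finite binary tree of open sets in a single step. Liu, Xu and Zhang \cite[Section 3]{LXZ} use this induction to produce infinite independence sets from invariant measures. Here an ergodic average takes the place of a group element.

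\begin{proof}[Proof of Theorem \ref{thm:positive}]
(1) The algebra $\pi_\tau(A)''$ is finite and of type I, and $A$ is separable. Central decomposition \cite[Chapter 8]{Di} gives
\[
\tau=\int\operatorname{tr}\circ\pi_x\,d\nu(x),
\]
where $\nu$ is a probability measure, each $\pi_x$ is a finite-dimensional representation, and $\operatorname{tr}$ is the normalized trace.

A weakly Cauchy sequence in $A$ is bounded and converges in norm under each $\pi_x$. By dominated convergence it is Cauchy in $L^2(A,\tau)$. So, by tameness, every element of $A$ has a precompact orbit in $L^2(A,\tau)$. Hence $\tau$ has discrete spectrum.

(2) Suppose that $\phi_0(a)<r_0<r_1<\phi_1(a)$ for some self-adjoint $a\in A$. Put
\[
b_N=\frac1N\sum_{n=0}^{N-1}\alpha^n(a).
\]
Every weak operator cluster point of $\pi_{\phi_i}(b_N)$ is fixed by $\alpha$. It is therefore a scalar, necessarily $\phi_i(a)$. Thus $\omega(b_N)\to\phi_i(a)$ for every $\pi_{\phi_i}$-normal state $\omega$.

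Let $Y$ be the compact set of states vanishing on the common kernel. For $i=0,1$, the $\pi_{\phi_i}$-normal states are dense in $Y$ \cite[\S3.4]{Di}. So, given finitely many nonempty open subsets of $Y$, for all large $N$ each of them meets both
\[
U_0^N=\{\omega\in Y:\omega(b_N)<r_0\}\quad\text{and}\quad U_1^N=\{\omega\in Y:\omega(b_N)>r_1\}.
\]
By induction there are $N_1<N_2<\cdots$ such that
\[
U_{i_1}^{N_1}\cap\cdots\cap U_{i_j}^{N_j}\ne\emptyset\quad\text{for all $j\ge1$ and }i_1,\ldots,i_j\in\{0,1\}.
\]
By compactness, for every subsequence of $(b_{N_j})$ there is a state whose values on it are alternately at most $r_0$ and at least $r_1$. So $(b_{N_j})$ has no weakly Cauchy subsequence. But it lies in the convex hull of the orbit of $a$, which contradicts tameness and Theorem \ref{thm:hull}.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:gate}}
We first need a fact about the limit objects. Since $M_d$ is a unital matrix subalgebra, we can write $M_d*C(\T)=M_d\otimes D$, where $D$ is its relative commutant. Let $s\in M_d\otimes D$ be the canonical Haar unitary, and let $s'$ be the canonical Haar unitary of $D*C(\T)$.

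\begin{lem}\label{lem:ss}
In $M_d\otimes(D*C(\T))$, the unitary $t=ss'$ is a Haar unitary free from $M_d$.
\end{lem}

\begin{proof}
Let $w=x_0t^{\epsilon_1}x_1\cdots t^{\epsilon_r}x_r$ with $x_i\in M_d$, where $x_i$ is centered at each change of sign. By Lemma \ref{lem:word}(2) it suffices to show that $\tau(w)=0$. Let $w_0$ be the corresponding reduced word in $s$.

Substitute $t=ss'$. Since $s'$ commutes with $M_d$, we may replace $s'x_is'^*$ by $x_i$ whenever $(\epsilon_i,\epsilon_{i+1})=(1,-1)$. This gives
\[
w=y_0s'^{\,\eta_1}y_1\cdots s'^{\,\eta_q}y_q,\qquad q\ge0,\quad\eta_j=\pm1,
\]
where the $y_j\in M_d\otimes D$ are consecutive segments of $w_0$. If $q=0$, then $w=w_0$ has trace zero.

Let $q\ge1$, and suppose that $\eta_j=-\eta_{j+1}$. Then $y_j$ contains a letter $s^{\pm1}$. Indeed, if $\eta_j=-1$, then $s'^*$ is followed by $s^*$. If $\eta_j=1$ and $y_j$ had no such letter, the pair would already have been cancelled. So $y_j$ is a reduced word in $s$, and $\tau(xy_j)=0$ for all $x\in M_d$. This means that $(\id\otimes\tau)(y_j)=0$. Thus $w$ is a reduced word in $s'$, with $N=M_d$ and $M=D$, and $\tau(w)=0$ by Lemma \ref{lem:word}(1).
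\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gate}]
Let $p_1,\ldots,p_{d^2}\in M_d$ be the tensor products of Pauli matrices. They are self-adjoint unitaries forming an orthonormal basis of $M_d$, and
\begin{equation}\label{eq:twirl}
d^{-2}\sum_gp_gyp_g=\tau(y)1\quad\text{for all }y\in M_d.
\end{equation}

Let $Y_1^{(m)},\ldots,Y_{d^2}^{(m)}$ be independent normalized GUE matrices of size $m$, and put
\[
X_m=d^{-1}\sum_gp_g\otimes Y_g^{(m)}.
\]
By Theorem \ref{thm:HT}, almost surely $(M_d,X_m)$ converges strongly to a family $(M_d,S)$. The matrix $X_m$ is a normalized GUE matrix of size $dm$, so $S$ is semicircular and free from $M_d$ \cite{Vo,Dy}. Fix a realization with this convergence. Let $F$ be the distribution function of the semicircle law and, as in \cite{CM}, put $U_m=\exp(2\pi iF(X_m))$. The unitary $\exp(2\pi iF(S))$ is a Haar unitary free from $M_d$. By polynomial approximation, $(M_d,U_m)$ converges strongly to $(M_d,s)$.

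Let $f_1,\ldots,f_{d^2}$ be the diagonal matrix units of $M_{d^2}$. Put $m_j=2^jd^2$ and
\[
u_j=\sum_gU_{2^j}(p_g\otimes1)\otimes f_g\in M_d\otimes M_{2^j}\otimes M_{d^2}=M_d\otimes M_{m_j}.
\]
Property (1) follows from \eqref{eq:twirl}.

By Lemma \ref{lem:word}, each $sp_g$ is a Haar unitary free from $M_d$. So each of the $d^2$ diagonal blocks of $(M_d,u_j)$ converges strongly to $(M_d,s)$. The norm of a block diagonal matrix is the maximum over the blocks, and its trace is the average. Hence $(M_d,u_j)$ converges strongly to $(M_d,s)$.

The $d\times d$ entries of $u_j$ are fixed polynomials in $u_j$ and the matrix units of $M_d$. So these entries, which lie in $M_{m_j}$, converge strongly to the entries of $s$ in $D$. By Theorem \ref{thm:Sk}, this remains true after adjoining the free Haar unitary $s'$ on both sides. Tensoring with $M_d$, we find that $(M_d,u_js')$ converges strongly to $(M_d,ss')$. By Lemma \ref{lem:ss}, the latter family has the same norms and traces as $(M_d,s)$. This proves (2).
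\end{proof}

\end{document}
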